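\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\title{The bivariant Conner--Floyd problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\theoremstyle{definition}
\newtheorem{para}[thm]{}

\numberwithin{equation}{thm}

\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
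\newcommand{\im}{\mathfrak{m}}
\newcommand{\ir}{\mathfrak{r}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\KK}{\mathrm{K}^0}
\newcommand{\CH}{\mathrm{CH}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\kos}{Kos}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{abstract}
Let $f \colon X \to Y$ be a morphism of quasi-projective schemes over a field. Annala's bivariant algebraic cobordism of $f$, specialized to the multiplicative formal group law, maps to the Grothendieck group of $f$-perfect complexes. This map is known to be bijective when $f$ is an identity and, in characteristic zero, when $Y$ is smooth. We prove that in general it is not surjective, even rationally. Over any field we construct a finite flat morphism of degree five through which no nonempty quasi-smooth derived $Y$-scheme factors. It follows that the associated bivariant Chow theory has no Riemann--Roch transformation and no orientation for flat maps. Finally, a derived counterexample over a complete intersection is given.
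\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The theorem of Conner and Floyd recovers $K$-theory from cobordism. In algebraic geometry both theories have a bivariant form, which attaches a group to every morphism of schemes. In this paper we show that the theorem does not extend to the bivariant theories, and that it fails already for finite flat morphisms.

On the side of $K$-theory, the group $\KK(X \to Y)$ is the Grothendieck group of the relatively perfect complexes of Illusie \cite{sga6}. It is one of the basic examples of Fulton and MacPherson \cite{fm}, and it is the source of the bivariant Riemann--Roch transformation, whose target may be taken to be operational Chow theory \cite[\S 18.3]{ful}.

On the side of cobordism, Levine and Morel \cite{lm} constructed a homology theory in characteristic zero. Lowrey and Sch\"urg \cite{ls} described it by means of quasi-smooth derived schemes. Combining their description with a construction of Yokura \cite{yo}, Annala \cite{an1} obtained a bivariant theory $\Omega^*$, linear over the Lazard ring $\Laz$. It has since been developed over general bases \cite{ay,an2,an3,an4}. There is a Grothendieck transformation
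\[
\eta \colon \ZZ_m \otimes_\Laz \Omega^*(X \to Y) \longrightarrow \KK(X \to Y),
\]
where $\ZZ_m$ stands for the integers with the multiplicative formal group law. The additive law gives a theory $\CH^* := \ZZ_a \otimes_\Laz \Omega^*$, which is proposed in \cite{an1} as a candidate for a genuine, non-operational, bivariant intersection theory.

Two cases of the comparison are understood. When $X \to Y$ is the identity, $\eta$ is bijective, however singular $Y$ may be, and the Chern character identifies $\KK(Y)_\QQ$ with $\CH^*(Y)_\QQ$. These are theorems of Annala \cite{an1,an2,an4}; a version for higher $K$-theory is due to Annala, Hoyois and Iwasa \cite{ahi}. When $Y$ is smooth over a field of characteristic zero, the bivariant groups reduce to homology groups of $X$, and $\eta$ is bijective by \cite{ls} and the work of Levine--Morel and Dai \cite{lm,dai}. These results leave two questions open. Is $\eta$ an isomorphism of bivariant theories? Does the Chern character extend to a bivariant Riemann--Roch transformation with values in $\CH^*_\QQ$?

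We answer both in the negative, over every field. Our main result, Theorem \ref{main}, provides a finite flat morphism $f \colon X \to Y$ of degree five between ordinary Artinian schemes such that no nonempty derived $X$-scheme is quasi-smooth over $Y$. Thus $\Omega^*(X \to Y)$ is zero for lack of cycles, whereas the class of $\CO_X$ has infinite order in $\KK(X \to Y)$. In particular, no change in the relations that define cobordism can restore the theorem. The morphism $f$ is a natural one, namely a restriction of the universal family over the Hilbert scheme of five points in $\Aff^4$.

\bigskip

The paper is arranged as follows. Section \ref{s1} fixes the notation and collects the few facts that we need about the two bivariant theories and about Koszul homology.

In Section \ref{s2} we show that a finite scheme over an Artinian base receives a map from a nonempty quasi-smooth derived scheme exactly when a certain map of Koszul algebras has a retraction (Proposition \ref{crit}). For flat morphisms, the retraction is inherited by every base change.

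Section \ref{s3} contains the construction. A retraction for the universal algebra of rank five would define a regular function on $\mathrm{GL}_4$. Three products in Koszul homology force this function to vanish (Proposition \ref{zero}), while three of its values add up to one (Proposition \ref{nonzero}). The pattern of the argument, in which commuting classes constrain a lifting until it violates one further relation, is borrowed from the study of sections of the Birman exact sequence; see Chen and Salter \cite{cs}.

The consequences are drawn in Section \ref{s4}. They are the failure of the Conner--Floyd theorem (Theorem \ref{cf}), also over reduced projective bases (Corollary \ref{hilb}), and the nonexistence of a Riemann--Roch transformation and of flat orientations (Theorem \ref{rr} and Proposition \ref{orient}).

The last section shows, in characteristic zero, that restricting to complete intersection bases does not help if $X$ is allowed to be derived (Theorem \ref{ci}). All our examples concern surjectivity. We do not decide whether $\eta$ is always injective.

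\section{Preliminaries and notation}\label{s1}

\begin{para}
We work over a field $k$. A \emph{derived ring} is an object of the $\infty$-category of simplicial commutative rings, and derived schemes are modeled on them. Rings and schemes are ordinary ones unless they are called derived. Fiber products of derived schemes are derived fiber products. We index complexes homologically and write $L_{V/Y}$ for the cotangent complex.
\end{para}

\begin{para}\label{qs}\textbf{Quasi-smooth morphisms.}
A morphism $V \to Y$ of derived schemes is \emph{quasi-smooth} if $V$ is locally the derived zero locus of finitely many functions on a smooth $Y$-scheme. In that case every point $v \in V$ satisfies
\begin{equation}\label{amp}
\pi_i\big(L_{V/Y} \otimes^{\LL} \kappa(v)\big) = 0 \qquad \text{for all } i \geq 2.
\end{equation}
Both quasi-smoothness and condition \eqref{amp} are stable under base change on $Y$. Syntomic morphisms are quasi-smooth.
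\end{para}

\begin{para}\label{bivk}\textbf{Bivariant $K$-theory.}
Let $f \colon X \to Y$ be a morphism of quasi-projective $k$-schemes. A pseudo-coherent complex $\CE$ on $X$ is \emph{$f$-perfect} if it has finite flat dimension over $Y$. The Grothendieck group of these complexes is denoted by $\KK(X \to Y)$. If $f$ is flat, then $\CO_X$ is $f$-perfect. If $f$ is proper, then $\R f_*$ sends $f$-perfect complexes to perfect ones. The groups $\KK(X \to Y)$ form a bivariant theory, with pushforward along proper maps and pullback through Tor-independent squares. For all this see \cite{sga6}, \cite[Part II]{fm} or \cite[Theorems 3.3 and 6.1]{ajs}. For derived schemes the definition is the same, with almost perfect complexes in the role of pseudo-coherent ones \cite[\S 5.3.1]{thesis}.
\end{para}

\begin{para}\label{bivo}\textbf{Bivariant cobordism.}
Let $X \to Y$ be a morphism of quasi-projective derived $k$-schemes. By its construction \cite{an1,an3}, the $\Laz$-module $\Omega^*(X \to Y)$ is generated by the cycles
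\[
[\,g \colon V \to X\,],
\]
where $V$ is nonempty, $g$ is projective and $V \to Y$ is quasi-smooth. We shall not need the relations, so what we prove applies equally to the universal precobordism of \cite{ay}. The transformation $\eta$ sends the cycle above to $[\R g_* \CO_V]$.

As usual, $\KK(S)$ and $\CH^*(S)$ denote the groups attached to the identity of $S$. We shall use that the Chern character is an isomorphism of rings
\begin{equation}\label{ch}
\KK(S)_\QQ \cong \CH^*(S)_\QQ,
\end{equation}
compatible with pullbacks \cite{an1,an2,an4}.
\end{para}

\begin{para}\label{koszul}\textbf{Koszul algebras.}
A \emph{presented algebra} is a quotient $A = P/\ia$, where $P$ is a polynomial ring over $k$ in finitely many variables and $\ia$ is contained in the ideal $\im_P$ generated by the variables. A morphism $P/\ia \to P'/\ia'$ of presented algebras is a $k$-algebra map $P \to P'$ that sends $\im_P$ into $\im_{P'}$ and $\ia$ into $\ia'$. The derived $A$-algebra
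\[
\kos(A) := A \otimes^{\LL}_P k
\]
is functorial for these morphisms. Its spectrum is the derived zero locus of the variables, so it is quasi-smooth over $\spec A$. Put
\[
\h_*(A) := \pi_* \kos(A) = \tor^P_*(A,k).
\]
This graded algebra is the homology of the Koszul complex, that is, of the exterior algebra over $A$ on symbols $e_l$ depending linearly on the linear form $l \in P$, with $\partial e_l = l$. We have $\h_0(A) = k$ and a natural identification
\[
\h_1(A) = \ia/\im_P\ia.
\]
The class of $F \in \ia$ is denoted by $[F]$. If $F = l\,l'$ is a product of linear forms, then $[F]$ is represented by the cycle $l\, e_{l'}$.
\end{para}

\begin{lem}\label{prod}
Let $A = P/\ia$ be a presented algebra. Let $l_1, l_1', l_2, l_2'$ be linear forms such that $l_1l_1'$, $l_2l_2'$ and $l_1l_2$ belong to $\ia$. Then $[l_1l_1'] \cdot [l_2l_2'] = 0$ in $\h_2(A)$.
\end{lem}

\begin{proof}
The product is represented by $l_1l_2\, e_{l_1'} e_{l_2'}$, and $l_1l_2 = 0$ in $A$.
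\end{proof}

\begin{para}\label{test}
Throughout the paper, $T$ denotes the presented algebra
\[
T := k[s,s']/(s^2, s'^2).
\]
Its Koszul homology is the exterior algebra on $z := [s^2]$ and $z' := [s'^2]$. The product $zz'$ is represented by $ss' e_s e_{s'}$, and it is not zero.
\end{para}

\section{Quasi-smooth morphisms and Koszul homology}\label{s2}

In this section $A = P/\ia$ is a presented algebra which is local and Artinian, and $Y := \spec A$.

\begin{lem}\label{lift}
Let $V$ be a derived $Y$-scheme and $v$ a $k$-rational point of $V$ satisfying \eqref{amp}. Then $v$ extends to a $Y$-morphism $\spec \kos(A) \to V$.
\end{lem}

\begin{proof}
We may assume that $V = \spec C$. Write $K := \kos(A)$. The point $v$ is a map of derived $A$-algebras $C \to k = \tau_{\leq 0}K$. For $n \geq 1$, the map $\tau_{\leq n} K \to \tau_{\leq n-1}K$ is a square-zero extension of derived $A$-algebras by $\pi_n(K)[n]$; see \cite[Lemma 2.2.1.1]{hag}. As $\pi_n(K)$ is a module over $\pi_0(K) = k$, the obstruction to lifting a map $C \to \tau_{\leq n-1}K$ is a morphism
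\[
L_{C/A} \otimes^{\LL}_C k \longrightarrow \pi_n(K)[n+1]
\]
in the derived category of $k$. It vanishes by \eqref{amp}, because $n+1 \geq 2$. Since $K = \tau_{\leq n}K$ for large $n$, we obtain a map $C \to K$ after finitely many steps.
\end{proof}

\begin{para}\label{setB}
Let $B = P[w_1, \dots, w_r]/\ib$ be a second local Artinian presented algebra, with $\ia \subset \ib$, and put $X := \spec B$. Denote by
\[
\overline{B} := B \otimes^{\LL}_{k[w_1, \dots, w_r]} k
\]
the derived quotient of $B$ by the $w_i$. It is a derived $A$-algebra, and
\begin{equation}\label{kosB}
\kos(B) \simeq \overline{B} \otimes^{\LL}_A \kos(A).
\end{equation}
\end{para}

\begin{prop}\label{crit}
Assume that $k$ is algebraically closed. The following conditions are equivalent:
\begin{enumerate}
\item\label{c1} There is a nonempty derived $X$-scheme which is quasi-smooth over $Y$.
\item\label{c2} There is a derived $X$-scheme $V$ with a $k$-rational point satisfying \eqref{amp}.
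\item\label{c3} There is a map of derived $A$-algebras $B \to \kos(A)$.
\item\label{c4} There is a map of derived $\kos(A)$-algebras $\kos(B) \to \kos(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
A quasi-smooth derived $Y$-scheme is locally of finite type over $k$, so \eqref{c1} implies \eqref{c2}. Lemma \ref{lift} shows that \eqref{c2} implies \eqref{c3}.

Assume \eqref{c3}. The $w_i$ are nilpotent in $B$, hence their images in $\pi_0 \kos(A) = k$ are zero. A choice of paths from these images to zero extends the given map to a map of derived $A$-algebras $\overline{B} \to \kos(A)$. By \eqref{kosB}, this yields \eqref{c4}.

Finally, given \eqref{c4}, the composite $B \to \kos(B) \to \kos(A)$ makes $\spec \kos(A)$ into a derived $X$-scheme as in \eqref{c1}.
\end{proof}

For a morphism of presented algebras $\phi \colon A \to T$, we present $B_T := B \otimes_A T$ as a quotient of $k[s,s',w_1, \dots, w_r]$. We write $\phi_*$ for both maps $\h_*(A) \to \h_*(T)$ and $\h_*(B) \to \h_*(B_T)$.

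\begin{cor}\label{retr}
Assume that $B$ is flat over $A$ and that the conditions of Proposition \ref{crit} hold. Then there is a linear map $\rho \colon \h_1(B) \to \h_1(A)$ with the following property. For every morphism of presented algebras $\phi \colon A \to T$, there is a homomorphism of graded $\h_*(T)$-algebras
\[
\rho_\phi \colon \h_*(B_T) \longrightarrow \h_*(T)
\]
such that $\rho_\phi \circ \phi_* = \phi_* \circ \rho$ on $\h_1(B)$.
\end{cor}

\begin{proof}
Fix a map as in \eqref{c4} and let $\rho$ be its effect on $\pi_1$. By flatness $B_T \simeq B \otimes^{\LL}_A T$, so \eqref{kosB} gives
\[
\kos(B_T) \simeq \overline{B} \otimes^{\LL}_A \kos(T) \simeq \kos(B) \otimes^{\LL}_{\kos(A)} \kos(T).
\]
Extending scalars in the fixed map, we get a map of derived $\kos(T)$-algebras $\kos(B_T) \to \kos(T)$. Let $\rho_\phi$ be its effect on homotopy groups.
\end{proof}

\begin{rem}
For minimal presentations, Avramov \cite{av} proved that a flat local homomorphism induces an injection on first Koszul homology. So a linear retraction on $\h_1$ always exists, and an obstruction has to involve higher Koszul homology. Ours comes from the products $\h_1 \times \h_1 \to \h_2$. It is essential that one map $\rho$ serves for all $\phi$.
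\end{rem}

\section{A flat cover of degree five}\label{s3}

\begin{para}\label{moduli}\textbf{Algebras of rank five.}
We use the scheme of based algebras, studied by Poonen in \cite{po}. Let $W$ be a vector space with basis $w_1, \dots, w_4$. Let $\MM$ be the affine space of symmetric bilinear maps $\alpha \colon W \times W \to W$. Its coordinate ring is the polynomial ring $P := k[a_{ij}^l]$, where $a_{ij}^l = a_{ji}^l$ is the coefficient of $w_l$ in $\alpha(w_i,w_j)$. We give $P$ its standard grading.

For a $k$-algebra $R$, consider the structures of commutative associative $R$-algebra on the module $R \oplus (R \otimes W)$ for which $(1,0)$ is the unit. Such a structure is a multiplication table
\[
w_i w_j = \sum_l a_{ij}^l w_l + b_{ij}
\]
subject to associativity. The associativity equations are homogeneous if the $b_{ij}$ have degree two. For $m \neq i$, the coefficient of $w_m$ in the identity $(w_iw_j)w_m = w_i(w_jw_m)$ gives
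\[
b_{ij} = \sum_l \big(a_{jm}^l a_{il}^m - a_{ij}^l a_{lm}^m\big).
\]
We choose one such expression for each pair $i \leq j$, and from now on we regard $b_{ij} = b_{ji}$ as a quadratic form in $P$. The algebra structures are then parametrized by a closed subscheme of $\MM$ with homogeneous ideal. Let $\ir \subset P$ be the radical of this ideal, which is again homogeneous, and put
\[
H := \spec (P/\ir).
\]
Thus $H$ is the reduction of the open subscheme of $\hilb^5(\Aff^4)$ over which $1, w_1, \dots, w_4$ is a basis of the universal algebra.
\end{para}

\begin{para}\label{cover}\textbf{The cover.}
In $P[w_1, \dots, w_4]$ consider the quadrics
\[
q_{ij} := w_iw_j - \sum_l a_{ij}^l w_l - b_{ij}.
\]
Let $\ia := \ir + \im_P^3$, let $\ib$ be the ideal generated by $\ia$ and the $q_{ij}$, and put
\[
A := P/\ia, \qquad B := P[w_1, \dots, w_4]/\ib.
\]
These are graded local Artinian presented algebras, and $B$ is free over $A$ with basis $1, w_1, \dots, w_4$. In this section and the next one,
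\[
f \colon X := \spec B \longrightarrow Y := \spec A
\]
is the resulting finite flat morphism. It is the restriction of the universal family to the second order neighborhood of the origin in $H$.

For $w = \sum \lambda_i w_i \in W$ we write $q_w := \sum_{i,j} \lambda_i\lambda_j q_{ij}$, and we use the same notation for any other symmetric family of polynomials. In particular, the value of $b_w$ on an algebra structure is the constant term of the square of $w$.
\end{para}

The next lemma provides the families on which we shall test $f$.

\begin{lem}\label{fam}
Let $y_1, \dots, y_p, x_1, \dots, x_n$ be a basis of $W$, and let $\sigma \colon \{1, \dots, n\} \to \{1, \dots, p\}$ be a map. Let $\alpha_i \in \MM(k)$ satisfy $\alpha_i(x_i, y_{\sigma(i)}) = x_i$ and vanish on every other unordered pair of vectors of this basis, equal or not. Then the homomorphism
\[
\phi \colon P \longrightarrow k[s_1, \dots, s_n], \qquad \phi(F) := F(s_1\alpha_1 + \dots + s_n\alpha_n),
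\]
sends $\ir$ and all the $b_{ij}$ into the ideal $(s_1^2, \dots, s_n^2)$.
\end{lem}

\begin{proof}
The ring
\[
R := k[t_1, \dots, t_p, s_1, \dots, s_n]\big/\big(s_i^2 - t_{\sigma(i)}s_i : 1 \leq i \leq n\big)
\]
is free over $k[t_1, \dots, t_p]$, and its generic fiber is a product of fields. Therefore it is reduced. Let $C$ be the $R$-algebra with basis $1, y_1, \dots, y_p$ in which $y_j^2 = t_jy_j$ and $y_jy_l = 0$ for $j \neq l$. It is associative, being obtained by adjoining a unit to a product of algebras of rank one. For each $i$ there is an $R$-algebra map $C \to R$ which sends $y_{\sigma(i)}$ to $s_i$ and the other $y_j$ to zero. Use it to make $Rx_i$ a $C$-module, and form the trivial square-zero extension
\[
C \oplus Rx_1 \oplus \dots \oplus Rx_n.
\]
This is an algebra structure on $R \oplus (R \otimes W)$. Its classifying map $P \to R$ kills $\ir$, because $R$ is reduced. It kills the $b_{ij}$, because products of elements of $W$ have no constant term. Modulo $t_1, \dots, t_p$, this map is the reduction of $\phi$ modulo $(s_1^2, \dots, s_n^2)$.
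\end{proof}

\begin{para}\label{func}
Let $\mathcal{B} \cong \mathrm{GL}_4$ be the variety of ordered bases $(x,y,x',y')$ of $W$. To such a basis we attach two elements $\alpha, \alpha'$ of $\MM$ by the rules
\[
\alpha(x,y) = x, \qquad \alpha'(x',y') = x',
\]
each of them being zero on the remaining unordered pairs of basis vectors.

By a \emph{system of constants} we mean a symmetric family $G = (G_{ij})$ of quadratic forms in $P$ such that $G_{ij} - b_{ij} \in \ir$. It defines two regular functions on $\mathcal{B}$:
\[
c(x,y,x',y') := G_y(\alpha), \qquad c'(x,y,x',y') := G_{y'}(\alpha').
\]
They are related by $c'(x,y,x',y') = c(x',y',x,y)$.
\end{para}

\begin{prop}\label{nonzero}
For every system of constants, neither $c$ nor $c'$ is the zero function.
\end{prop}

\begin{proof}
Fix a basis $y, x_1, x_2, x_3$ of $W$, and let $\alpha_1, \alpha_2, \alpha_3$ be as in Lemma \ref{fam}, with $p = 1$ and $n = 3$. By that lemma, the quadratic form $G_y(\sum s_i\alpha_i)$ lies in $(s_1^2, s_2^2, s_3^2)$, so it has no mixed terms. Setting all the $s_i$ equal to $1$ gives
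\[
G_y(\alpha_1) + G_y(\alpha_2) + G_y(\alpha_3) = G_y(\alpha_1 + \alpha_2 + \alpha_3).
\]
Now consider the multiplication table
\[
y^2 = 1, \qquad yx_i = x_i, \qquad x_ix_j = 0.
\]
It defines a trivial square-zero extension of $k[y]/(y^2-1)$, hence a $k$-point of $H$. As an element of $\MM$, this point is $\alpha_1 + \alpha_2 + \alpha_3$. The ideal $\ir$ vanishes there, and $b_y$ takes the value $1$. Consequently
\[
G_y(\alpha_1) + G_y(\alpha_2) + G_y(\alpha_3) = 1.
\]
If $\{i,j,l\} = \{1,2,3\}$, then $G_y(\alpha_i) = c(x_i, y, x_j, x_l)$. So $c$ is not zero, and neither is $c'$.
\end{proof}

\begin{prop}\label{zero}
Assume that $k$ is algebraically closed and that $f$ satisfies the conditions of Proposition \ref{crit}. Then there is a system of constants for which $cc' = 0$.
\end{prop}

\begin{proof}
Let $\rho$ be as in Corollary \ref{retr}. Choose $F_{ij} = F_{ji} \in \ia$ with $\rho[q_{ij}] = [F_{ij}]$. Let $G_{ij}$ be the homogeneous component of degree two of $F_{ij} + b_{ij}$. The ideals $\ia$ and $\ir$ are homogeneous and agree in degree two, so $G$ is a system of constants.

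Fix a basis $(x,y,x',y')$ and define $\phi \colon P \to k[s,s']$ by $\phi(F) := F(s\alpha + s'\alpha')$. By Lemma \ref{fam}, with $p = n = 2$, it sends $\ir$ and the $b_{ij}$ into $(s^2,s'^2)$. It also sends $\im_P^3$ into $(s,s')^3 \subset (s^2,s'^2)$. Hence $\phi$ is a morphism of presented algebras $A \to T$. In $B_T$ we have
\[
xy = sx, \qquad x'y' = s'x',
\]
and all the other products of two of the vectors $x,y,x',y'$ are zero.

Let $w$ be one of these four vectors. Since $\alpha(w,w) = \alpha'(w,w) = 0$, we have the equality of polynomials $w^2 = \phi(q_w) + \phi(b_w)$. The class of the second summand comes from $\h_1(T)$, so $\rho_\phi$ fixes it. Therefore $\rho_\phi[w^2] = [\phi(F_w + b_w)]$. The class in $\h_1(T)$ of an element of $(s^2,s'^2)$ is given by its coefficients of $s^2$ and $s'^2$, whence
\begin{equation}\label{value}
\rho_\phi[w^2] = G_w(\alpha)\, z + G_w(\alpha')\, z'.
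\end{equation}
Write $c$ and $c'$ for the values of these functions at our basis. By \eqref{value},
\[
\rho_\phi[y^2] = cz + dz', \qquad
\rho_\phi[y'^2] = d'z + c'z', \qquad
\rho_\phi[x^2] = gz + hz',
\]
where $d := G_y(\alpha')$, $d' := G_{y'}(\alpha)$, $g := G_x(\alpha)$ and $h := G_x(\alpha')$.

The products $yy'$, $xy'$ and $x(y-s)$ vanish in $B_T$, and $y^2 - s^2 = (y-s)(y+s)$. Thus Lemma \ref{prod} gives three relations in $\h_2(B_T)$:
\[
[y^2]\cdot[y'^2] = 0, \qquad [x^2]\cdot[y'^2] = 0, \qquad [x^2]\cdot\big([y^2] - [s^2]\big) = 0.
\]
Apply the algebra homomorphism $\rho_\phi$, which sends $[s^2]$ to $z$, and take the coefficient of $zz'$ (\ref{test}). We obtain
\begin{equation}\label{three}
cc' - dd' = 0, \qquad gc' - hd' = 0, \qquad gd - h(c-1) = 0.
\end{equation}
It follows that
\[
hc' = h\,(cc' - dd') - d\,(gc' - hd') + c'\big(gd - h(c-1)\big) = 0.
\]

We have shown that $G_x(\alpha')\,G_{y'}(\alpha') = 0$ for every basis. Exchanging $x$ and $y$ does not change $\alpha'$, so we also have $G_y(\alpha')\,G_{y'}(\alpha') = 0$, that is, $dc' = 0$. The first equation of \eqref{three} now gives $cc'^2 = dd'c' = 0$. Hence $cc' = 0$.
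\end{proof}

\begin{thm}\label{main}
Let $k$ be any field and let $f \colon X \to Y$ be the finite flat morphism of degree five defined in \ref{cover}. If $V$ is a derived $X$-scheme, then no point of $V$ satisfies \eqref{amp}. In particular, a derived $X$-scheme which is quasi-smooth over $Y$ is empty.
\end{thm}

\begin{proof}
Suppose that $v \in V$ satisfies \eqref{amp}. Let $k'$ be an algebraic closure of $\kappa(v)$, and let $X' \to Y'$ be the morphism constructed in \ref{cover} over $k'$. The ideal $\ir$ maps into its counterpart over $k'$, so there is a morphism $Y' \to Y$, and $X' = X \times_Y Y'$. The derived $X'$-scheme $V \times_Y Y'$ has a $k'$-rational point above $v$, and this point satisfies \eqref{amp} relative to $Y'$. We may therefore assume that $k$ is algebraically closed and that $v$ is rational.

Then the conditions of Proposition \ref{crit} hold. By Propositions \ref{nonzero} and \ref{zero}, there are two nonzero regular functions on $\mathcal{B}$ whose product is zero. This is impossible, since $\mathcal{B} \cong \mathrm{GL}_4$ is integral.
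\end{proof}

\begin{cor}
There is no local homomorphism $B \to C$, with $C$ Noetherian, such that $A \to C$ is flat with complete intersection closed fiber. In particular, the fppf covering $f$ is not refined by a syntomic covering.
\end{cor}

\begin{proof}
Let $C_0 := C \otimes_A k$ and let $\kappa$ be its residue field. By flatness, $L_{C/A} \otimes^{\LL} \kappa \simeq L_{C_0/k} \otimes^{\LL} \kappa$. This complex has no homology in degrees $\geq 2$ when $C_0$ is a complete intersection. So the closed point of $\spec C$ would satisfy \eqref{amp}.
\end{proof}

\begin{rem}
We do not claim as new the bare fact that the fppf and syntomic topologies differ. For cobordism it would not be enough, because a cycle need not be flat over the base and may have negative virtual dimension. Over a regular base, for instance, every closed point of a scheme of finite type is such a cycle.
\end{rem}

\section{Conner--Floyd and Riemann--Roch}\label{s4}

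\begin{thm}\label{cf}
Let $f \colon X \to Y$ be the morphism of \ref{cover}, over any field $k$.
\begin{enumerate}[1.]
\item The group $\Omega^*(X \to Y)$ is zero, and so is $\CH^*(X \to Y)$.
\item The class $[\CO_X] \in \KK(X \to Y)$ has infinite order.
\end{enumerate}
Hence $\eta \colon \ZZ_m \otimes_\Laz \Omega^*(X \to Y) \to \KK(X \to Y)$ is not surjective, even after tensoring with $\QQ$.
\end{thm}

\begin{proof}
By Theorem \ref{main}, the set of generators described in \ref{bivo} is empty. This proves the first assertion. As $f$ is finite and flat, $\CO_X$ is $f$-perfect and $[\CE] \mapsto \rank (f_*\CE)$ is a homomorphism $\KK(X \to Y) \to \ZZ$ (\ref{bivk}). Its value on $[\CO_X]$ is $5$.
\end{proof}

The failure is not caused by the nilpotents of the base.

\begin{cor}\label{hilb}
Let $d \geq 5$ and $n \geq 4$. Let $S$ be the Hilbert scheme $\hilb^d(\PP^n_k)$ or its reduction, and let $\CZ \to S$ be the universal family. No nonzero multiple of $[\CO_\CZ]$ lies in the image of
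\[
\eta \colon \ZZ_m \otimes_\Laz \Omega^*(\CZ \to S) \longrightarrow \KK(\CZ \to S).
\]
\end{cor}

\begin{proof}
Embed $\Aff^4$ in $\PP^n$ and choose a subscheme $Z_0 \subset \PP^n$ of length $d-5$ that avoids the origin of $\Aff^4$. Over a neighborhood $U$ of the origin in $H$, the universal family of degree five is disjoint from $Z_0 \times U$. Their union defines a morphism $U \to S$, as $U$ is reduced. Restricting it to $Y$, we get
\[
\CZ \times_S Y = X \sqcup (Z_0 \times Y).
\]
Pullback to $Y$, followed by restriction to $X$, is a homomorphism $\KK(\CZ \to S) \to \KK(X \to Y)$. It sends $[\CO_\CZ]$ to $[\CO_X]$, which has infinite order. It is enough to check that it kills the image of $\eta$.

Let $g \colon V \to \CZ$ be a cycle. The inverse image of $X$ in $V \times_S Y$ is open, hence quasi-smooth over $Y$, hence empty by Theorem \ref{main}. So the closed set $g(V)$ misses the point of $\CZ$ below $X$. The complex $\R g_*\CO_V$ vanishes near that point, and its restriction to $X$ is zero.
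\end{proof}

\begin{rem}
For finite flat morphisms of degree at most three, the class of the structure sheaf does lie in the image of $\eta$. In degree at most two the morphism is syntomic. A cubic algebra is the derived direct image of the structure sheaf of the derived zero locus of a binary cubic form in a $\PP^1$-bundle, by a construction of Deligne; see Wood \cite{wood}. We leave degree four undecided.
\end{rem}

For the rest of this section we restrict $\CH^*$ to ordinary quasi-projective $k$-schemes and to Tor-independent squares. This only makes the statements stronger.

\begin{thm}\label{rr}
Every Grothendieck transformation $\tau \colon \KK \to \CH^*_\QQ$ is identically zero. In particular, the Chern character \eqref{ch} has no bivariant extension.
\end{thm}

\begin{proof}
Write $1_S \in \KK(S)$ for the class of $\CO_S$. We have $\tau[\CO_X] = 0$, because it belongs to $\CH^*(X \to Y)_\QQ$. Since $\tau$ commutes with pushforward,
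\[
5\,\tau(1_Y) = \tau(f_*[\CO_X]) = f_*\tau[\CO_X] = 0.
\]
Thus $\tau(1_Y) = 0$. Any $S$ maps to $Y$ through the rational point of $Y$, and $\tau$ commutes with pullback, so $\tau(1_S) = 0$. Finally, for $\xi \in \KK(Z \to S)$ we get $\tau(\xi) = \tau(\xi \cdot 1_S) = \tau(\xi)\cdot\tau(1_S) = 0$.
\end{proof}

In operational Chow theory a flat morphism has an orientation, given by flat pullback \cite[\S 17.4]{ful}. This also has no counterpart in $\CH^*$.

\begin{prop}\label{orient}
There is no assignment of a class $\theta(g) \in \CH^*(Z \to S)_\QQ$ to every finite flat morphism $g \colon Z \to S$ which is compatible with base change and is the canonical orientation when $g$ is \'etale.
\end{prop}

\begin{proof}
Suppose that there is one. Through \eqref{ch}, the class $g_*\theta(g)$ has a rank $\delta(g)$. It is a locally constant function $S \to \QQ$, compatible with base change. Consider the finite flat family over $\Aff^1 = \spec k[t]$ defined by the algebra
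\[
k[t][w_1, \dots, w_4]\big/\big(w_i^2 - tw_i,\ w_iw_j : i \neq j\big).
\]
Its fiber at $t = 1$ consists of five rational points, so $\delta = 5$ for this family. Its fiber at $t = 0$ is the closed fiber of $f$. Therefore $\delta(f) = 5$. But $\theta(f) = 0$ by Theorem \ref{cf}.
\end{proof}

\section{A complete intersection base}\label{s5}

One might expect $\eta$ to behave better when the base is itself quasi-smooth over $k$. We show that this is not so in the category of derived schemes. In this section $k$ has characteristic zero, and we represent derived rings by commutative differential graded algebras.

\begin{para}\label{heis}
Let $T$ be as in \ref{test}, and let $K = T\langle e,e' \rangle$ be its Koszul complex, with $\partial e = s$ and $\partial e' = s'$. We now write $z$ and $z'$ for the cycles $se$ and $s'e'$. Adjoin an exterior variable $\xi$ of degree three:
\[
\Gamma := K\langle \xi \rangle, \qquad \partial \xi = zz'.
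\]
Put $S := \spec T$ and $Z := \spec \Gamma$. As $\Gamma$ is a bounded complex of finite free $T$-modules, $\CO_Z$ is perfect relative to $S$.

The inclusion of the exterior algebra $k\langle z,z' \rangle$ in $K$ is a quasi-isomorphism. Hence so is the inclusion of $\Gamma_0 := k\langle z,z',\xi \rangle$ in $\Gamma$. The algebra $\Gamma_0$ is the Chevalley--Eilenberg cochain algebra of the Heisenberg Lie algebra $\hh$, with basis $\chi$, $\chi'$ in cohomological degree two and $\gamma = [\chi,\chi']$ in degree four. By Koszul duality,
\[
\ext^*_{\Gamma_0}(k,k) \cong U(\hh).
\]
The quotient map $\Gamma_0 \to k\langle \xi \rangle$ corresponds to the inclusion of the center of $\hh$. So the class of the extension of $\Gamma_0$-modules
\begin{equation}\label{gamma}
0 \longrightarrow k[3] \longrightarrow k\langle \xi \rangle \longrightarrow k \longrightarrow 0
\end{equation}
is a nonzero multiple of $\gamma$.
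\end{para}

\begin{lem}\label{finite}
Let $E$ be an almost perfect $\Gamma$-module of finite flat dimension over $T$. Then $\ext^*_\Gamma(E,k)$ has finite total dimension.
\end{lem}

\begin{proof}
The hypotheses imply that the total homology of
\[
E \otimes^{\LL}_T k \simeq E \otimes^{\LL}_{\Gamma_0} (\Gamma \otimes_T k)
\]
is finite dimensional. The algebra $\Gamma \otimes_T k = k\langle e,e',\xi \rangle$ has zero differential, and $z$ and $z'$ act on it by zero. As a $\Gamma_0$-module it is a sum of four shifts of $k\langle \xi \rangle$. Therefore $\tor_*^{\Gamma_0}(E, k\langle \xi \rangle)$ is finite dimensional. The module $k\langle \xi \rangle$ is a shift of its own $k$-linear dual, so $\ext^*_{\Gamma_0}(E, k\langle \xi \rangle)$ is finite dimensional too.

Let $M := \ext^*_{\Gamma_0}(E,k) \cong \ext^*_\Gamma(E,k)$. It is a graded $U(\hh)$-module, bounded below. By the long exact sequence of \eqref{gamma}, the space $M/\gamma M$ is finite dimensional. By the graded Nakayama lemma, $M$ is finitely generated over $k[\gamma]$. On the finite dimensional $k(\gamma)$-vector space $M \otimes_{k[\gamma]} k(\gamma)$, the scalar $\gamma$ is the commutator of two linear operators. Taking traces, and using that the characteristic is zero, we see that this space vanishes. So $M$ is a finitely generated torsion $k[\gamma]$-module, as required.
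\end{proof}

\begin{thm}\label{ci}
For the morphism $Z \to S = \spec k[s,s']/(s^2,s'^2)$ of \ref{heis}, the group $\Omega^*(Z \to S)$ is zero and $[\CO_Z]$ has infinite order in $\KK(Z \to S)$.
\end{thm}

\begin{proof}
Suppose that there is a cycle. The construction commutes with field extensions, so we may assume that the cycle has a rational point. Lemma \ref{lift} gives a map of derived $T$-algebras $\Gamma \to K$. It follows that the inclusion of the second factor $K \to \Gamma \otimes_T K$ has a retraction, and is injective on homology. Denote by $\bar e, \bar e'$ the variables of the second factor. We have
\[
\partial(e \bar e) = s\bar e - se, \qquad \partial(e' \bar e') = s'\bar e' - s'e'.
\]
So the cycle $(s \bar e)(s' \bar e')$ is homologous to $zz' = \partial \xi$. This contradicts injectivity, since $zz'$ is not a boundary in $K$. Hence $\Omega^*(Z \to S) = 0$.

By Lemma \ref{finite}, the formula $[E] \mapsto \sum_i (-1)^i \dim_k \ext^i_\Gamma(E,k)$ defines a homomorphism $\KK(Z \to S) \to \ZZ$. Its value on $[\CO_Z]$ is $1$.
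\end{proof}

\end{document}
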